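# Disorder-Driven Transition in the Strongly Screened Vortex Glass: A Proof of Continuity and Sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the ground state of the three-dimensional gauge glass at strong screening, for every disorder strength $\sigma$. We prove that the defect energy per unit length converges to a non-random line tension $\tau(\sigma)$ and that $\tau$ is continuous. The tension therefore vanishes continuously at the superconductor-to-normal transition, and a crossover length diverges there. The transition is also sharp. Whenever $\tau>0$, however small, net winding of vortex lines is exponentially unlikely and ground state correlations decay exponentially.

## 1. Introduction

The gauge glass describes a granular superconductor whose Josephson couplings carry frozen random phase shifts. The usual test for superconductivity is to ask how the energy $\Delta E\sim L^\theta$ of a system-size defect grows with $L$ [1]. At strong screening the defect is a vortex loop around the sample, and the ground state solves a minimum-cost-flow problem [2,3].

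Pfeiffer and Rieger [4] varied the disorder strength at $T=0$ and saw $\theta$ drop from $1$ to about $-1$ near $\sigma=0.495$. From loop statistics for $L\le32$ they concluded that the transition is of second order. Related loop models [5] and negative-weight percolation [6] were later studied numerically as well. The analytic argument in [4] covers only $\sigma<1/4$, where the ground state is empty. I know of no earlier proof concerning the order of this transition.

Here we prove that the line tension vanishes continuously, and we control the superconducting phase all the way up to the critical point. The difficulty is that an additional vortex line sees bond costs of both signs, which depend on the whole sample through the ground state. The continuity theorem for first-passage percolation [7] therefore does not apply.

Section 2 defines the model and states the results. Section 3 turns a linear defect energy into a local property of large boxes. Section 4 uses that property to exclude long vortex loops. Section 5 completes the proofs, and section 6 summarizes.

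## 2. Model

We work on the torus $(\mathbb Z/L\mathbb Z)^3$, $L\ge3$. Distances are taken in the maximum norm $\|\cdot\|$, and $B(x,r)$ is the box of radius $r$ around $x$. A *field* is an antisymmetric function of directed bonds. A *flow* is an integer field that is conserved (divergence-free) at every site. On a box we require conservation only at interior sites. The unit vector $\mathbf e_i$ also denotes the corresponding uniform field.

Each plaquette $P$, oriented by its positive normal, carries an independent variable $a_P$, uniform on $[0,1]$. For $0<\sigma\le1$ the vortex Hamiltonian of [4] is

$$H(n)=\tfrac12\sum_e\big(n(e)-b(e)\big)^2,\qquad b=\sigma\sum_P a_P\,\partial P, \tag{1}$$

where $n$ is a flow. The field $b$ is conserved and $|b|\le2\sigma$. We write $n^0$ for the ground state and $w_i(n)=L^{-1}\sum_{e\parallel i}n(e)$ for the winding numbers.

Paths and cycles are directed and self-avoiding. Given an integer field $m$, adding one flux quantum to the directed bond $e$ costs

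$$c_m(e)=m(e)-b(e)+\tfrac12 .$$

Costs are summed along paths and cycles. We use four facts, the first three of which are standard [8].

**(F1)** If $n(e)>m(e)$, then $c_m(e)+c_n(-e)\le0$.

**(F2)** The difference $n-m$ of two flows is a sum of cycles $\gamma_i$ that use only bonds with $n>m$. By convexity, for any subfamily $J$,
$$H(n)\ge H\Big(n-\sum_{i\in J}\gamma_i\Big)+\sum_{i\in J}c_m(\gamma_i).$$

**(F3)** Bond costs on a finite graph have no negative cycle if and only if they dominate a gradient. Thus $n$ minimizes $H$ if and only if $|n-b-\nabla\psi|\le\frac12$ for some $\psi$. We then say that $\psi$ *certifies* $n$. Every path from $x$ to $y$ then has $c_n\ge\psi(y)-\psi(x)$.

**(F4)** For fixed $\sigma$, almost surely no cycle has zero cost for any $m$. Indeed, $c_m(\gamma)$ differs from an element of $\frac12\mathbb Z$ by a non-zero linear form in $a$. In particular the ground state is unique.

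The defect energy is

$$\Delta E_L=\min_{n:\,w_1(n)\ne w_1(n^0)}\frac{H(n)-H(n^0)}{|w_1(n)-w_1(n^0)|}=\min_{\gamma:\,w_1(\gamma)\neq0}\frac{c_{n^0}(\gamma)}{|w_1(\gamma)|}, \tag{2}$$

where the second form follows from (F2). This is the protocol of [2,3], in which the costs along one axis are lowered until a global loop enters. We allow both signs and count the energy per flux quantum. Equivalently, $\Delta E_L/L$ is the lower critical field of the sample: $n^0$ remains optimal for $b+p\,\mathbf e_1$ exactly when $|p|\le\Delta E_L/L$. A straight line and its reverse together cost $L$, so $\Delta E_L\le L/2$.

**Theorem 1 (continuity).** *For every $\sigma\in(0,1]$, $\Delta E_L/L$ converges in probability and in mean to a constant $\tau(\sigma)$. The function $\tau$ is continuous, positive for $\sigma<1/4$, and zero at $\sigma=1$. Hence $\sigma_c=\min\{\sigma:\tau(\sigma)=0\}$ exists, and*
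$$\lim_{\sigma\uparrow\sigma_c}\tau(\sigma)=\tau(\sigma_c)=0 .$$
*The crossover length $\xi(\sigma)=\min\{L_0:\ \mathbb E\Delta E_L\le2\tau(\sigma)L\text{ for all }L\ge L_0\}$ is finite for $\sigma<\sigma_c$ and diverges as $\sigma\uparrow\sigma_c$.*

**Theorem 2 (sharpness).** *Let $0<t<\tau(\sigma)$. There are $c,C>0$ such that the following hold for all $L$.*

*(a) With probability at least $1-Ce^{-cL}$, we have $w(n^0)=0$ and $H(n)\ge H(n^0)+tL\|w(n)\|$ for every flow $n$.*

*(b) For every $x$ and $R$, some function of the disorder in $B(x,R)$ equals $n^0$ on the bonds at $x$ with probability at least $1-Ce^{-cR}$.*

*(c) If $\sigma<\sigma_c$, then with probability at least $1-C/L$ the ground state is a sum of cycles of diameter at most $C\log L$.*

Part (b) gives exponential decay of correlations for all bounded local observables. Both theorems will be deduced from the consequences of one weak hypothesis, for $t>0$:

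$$\text{there are }\sigma_k\to\sigma,\ L_k\to\infty\ \text{ with }\ \inf_k\mathbb P_{\sigma_k}\big(\Delta E_{L_k}\ge tL_k\big)>0. \tag{S$_t$}$$

## 3. Defect Energy

In this section $C,C_1,C_2$ are numerical constants, except where stated.

### 3.1 Stiff boxes

A flow $m$ on a box is *$(\lambda,h)$-stiff* if every cycle in the box has positive cost and every path in the box, from $x$ to $y$, satisfies

$$c_m>\lambda\|y-x\|-h .$$

Stiffness passes to sub-boxes. Let $q(\ell,\lambda,h)$ be the probability that $B(0,3\ell)\subset\mathbb Z^3$ carries no $(\lambda,h)$-stiff flow. This event involves only the values of $b$ in the box.

**Lemma 1.** *Two $(\lambda,h)$-stiff flows on $B(x,r)$, with $\lambda r\ge h$, agree on the bonds at $x$.*

*Proof.* Otherwise, by conservation, we can follow bonds with $m'>m$ from $x$ until we close a cycle or reach the boundary. For the resulting cycle or path $\pi$, stiffness gives $c_m(\pi)+c_{m'}(-\pi)>0$. This contradicts (F1). ∎

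To *cut* a path or cycle at scale $\ell$, start at its first site and stop on first reaching distance $\ell$. Repeat from the new site. This produces complete pieces, followed by at most one incomplete piece.

**Lemma 2.** *Let $h\le\lambda\ell/2$, and let $m$ be $(\lambda,h)$-stiff on the box of radius $\ell$ around the starting site of each piece. Then a cycle has positive cost, and a path from $x$ to $y$ costs more than $(\lambda-h/\ell)\|y-x\|-h$.*

*Proof.* A complete piece costs more than $(\lambda-h/\ell)\ell$. An incomplete piece costs more than $\lambda$ times its displacement, minus $h$. This proves the bound for paths. A cycle either stays in the first box, or has a complete piece and then costs more than $\lambda\ell-2h\ge0$. ∎

**Lemma 3.** *Let $\psi$ certify a flow $n$ on $B(z,R)$, and put $A^2=R^{-3}\sum_{e\subset B(z,R)}\nabla\psi(e)^2$. For $1\le r\le R/4$,*
$$\operatorname{osc}_{B(z,r)}\psi\le Cr\,\big(A+\log(R/r)\big).$$

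*Proof.* Put $\eta=n-b-\nabla\psi$ in the box and $\eta=0$ outside, so $|\eta|\le\frac12$. Since $n-b$ is conserved, $\Delta\psi=-\operatorname{div}\eta$ in the interior.

Let $u=G*\operatorname{div}\eta$, where $G$ is the Green function of $-\Delta$ on $\mathbb Z^3$. Its first and second differences are $O((1+\|x\|)^{-2})$ and $O((1+\|x\|)^{-3})$ [9]. Sum by parts and estimate the oscillation of $u$ on $B(z,r)$. Bonds within distance $4r$ of $z$ contribute at most $Cr$. The others contribute at most $Cr\log(R/r)$.

Also $\|\nabla u\|_2\le\|\eta\|_2$, because $-\nabla u$ is the orthogonal projection of $\eta$ on gradients. The components of $\nabla(\psi-u)$ are harmonic on $B(z,R-2)$. By the mean value inequality they are at most $C(A+1)$ in absolute value on $B(z,r)$. ∎

### 3.2 From the torus to a box

**Proposition 1.** *Under* (S$_t$), *at disorder strength $\sigma$ we have $q(\ell,t,\varepsilon\ell)\to0$ as $\ell\to\infty$, for every $\varepsilon>0$.*

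*Proof. Step 1: a stationary limit.* Suppose $\Delta E_L\ge tL$. Then the costs $c_{n^0}\mp t\mathbf e_1$ have no negative cycle. By (F3) there are fields $g^\pm=\pm t\mathbf e_1+\nabla\varphi^\pm$ with

$$|n^0-b-g^\pm|\le\tfrac12 . \tag{3}$$

Both $n^0-b$ and $\mathbf e_1$ are orthogonal to gradients, so $\|\nabla\varphi^\pm\|_2\le\|n^0-b-g^\pm\|_2$. Hence the spatial mean squares of $g^\pm$ and $n^0$ are bounded.

Condition on the event in (S$_t$) and translate by a uniformly random vector. Regard each field as a vector, through its values on the three positive bonds at the origin. Then $\mathbb Eg^\pm=\pm t\mathbf e_1$. Since $n^0$ is orthogonal to gradients, $\mathbb E[n^0\cdot g^\pm]=\mathbb En^0\cdot\mathbb Eg^\pm$.

Pass to a subsequential limit in law. We obtain a stationary process $(a,n,g^\pm)$ on $\mathbb Z^3$ in which $n$ is a flow, $g^\pm$ are curl-free, and (3) holds at strength $\sigma$. The $a_P$ are still independent and uniform. Indeed, spatial averages of local functions of $a$ concentrate, and the conditioning event has probability bounded below.

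The means converge by the mean square bound. By (3), $n^0\cdot g^\pm$ is bounded below, so Fatou's lemma gives

$$\mathbb E[n\cdot g^\pm]\le\mathbb En\cdot\mathbb Eg^\pm . \tag{4}$$

*Step 2: certificates that depend only on the disorder.* Permuting the axes cyclically gives processes $(a,n^i,g^{i,\pm})$, $i=1,2,3$, with the same properties and with $\mathbb Eg^{i,\pm}=\pm t\mathbf e_i$. Realize these three and $(n,g^\pm)$ with the same $a$, conditionally independently given $a$. A bar will denote conditional expectation given $a$.

We use the div–curl identity [10]: if $u$ is conserved, $g$ is curl-free, and both are square-integrable covariant functions of an ergodic environment, then $\mathbb E[u\cdot g]=\mathbb Eu\cdot\mathbb Eg$. It gives
$$\mathbb E[n\cdot g^{i,\pm}]=\mathbb E[\bar n\cdot\bar g^{i,\pm}]=\mathbb En\cdot\mathbb Eg^{i,\pm},$$
and likewise for $\mathbb E[n^i\cdot g^\pm]$. Together with (4), for any signs $s,s'$,

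$$\mathbb E\big[(n-n^i)\cdot(g^s-g^{i,s'})\big]\le(\mathbb En-\mathbb En^i)\cdot(st\,\mathbf e_1-s't\,\mathbf e_i).$$

The right sides sum to zero over the four sign choices. On the left, each bond contributes a non-negative amount, because $n(e)$ and $n^i(e)$ are nearest integers to $b+g^s$ and $b+g^{i,s'}$.

Hence, almost surely, each bond has $n=n^i$ or $g^s=g^{i,s'}$. In either case $|n-b-g^{i,s'}|\le\frac12$. Averaging over the $i$th copy gives

$$|n-b-\bar g^{i,\pm}|\le\tfrac12 .$$

Thus one flow $n$ is certified by six potentials $\psi_p$, with $p\in\{\pm t\mathbf e_i\}$. Each $\nabla\psi_p$ is a covariant function of $a$ with mean $p$. Normalize $\psi_p(0)=0$.

*Step 3: the potentials are nearly linear.* Fix $M$ and put $r=\lfloor\ell/M\rfloor$. The number of grid points in $r\mathbb Z^3\cap B(0,4\ell)$ stays bounded as $\ell\to\infty$. By the ergodic theorem along coordinate lines, $\psi_p(z)-p\cdot z=o(\ell)$ in probability at these points.

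Apply Lemma 3 around each grid point with $R=4r$. By the ergodic theorem, $A$ converges to a finite constant independent of $M$. So $\psi_p$ oscillates by $O(\ell/M)$ on each $B(z,r)$, with probability tending to one. As $M$ is arbitrary,
$$\max_{x\in B(0,3\ell)}|\psi_p(x)-p\cdot x|=o(\ell)\quad\text{in probability.}$$

Every path in this box from $x$ to $y$ therefore has
$$c_n\ge\max_p\big(\psi_p(y)-\psi_p(x)\big)\ge t\|y-x\|-o(\ell).$$
Cycles have positive cost by (F3) and (F4). ∎

### 3.3 Renormalization

Proposition 1 gives no rate. We obtain one by an induction on scales that tolerates one bad region at each step, in the spirit of [11]. A new obstacle is that the bad region might be a net source of flux. We show that this is as unlikely as two bad regions.

**Lemma 4.** *There is $C_1$ such that the following holds. If $0<\lambda\le1$, $\ell\ge2$, $h\le\lambda\ell/2$, and the integer $K\ge3$ satisfies $C_1(\log K)^2\le\lambda K$, then*
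$$q\big(K\ell,\ \lambda-h/\ell,\ C_1\lambda^{-1}\ell(\log K)^2\big)\le C_1K^6\,q(\ell,\lambda,h)^2 .$$

*Proof.* Write $\ell'=K\ell$, $\lambda'=\lambda-h/\ell\ge\lambda/2$ and $q=q(\ell,\lambda,h)$.

Call a *centre* $z\in\ell\mathbb Z^3$ *good* if $B(z,3\ell)$ carries a $(\lambda,h)$-stiff flow, and *bad* otherwise. By Lemma 1, the flows of good centres agree on overlaps of the *cores* $B(z,2\ell)$. They define a single field $m$ on the union of these cores. A site $x$ is *covered* if it lies within distance $\ell$ of a good centre. Then $m$ is a stiff flow on $B(x,\ell)$.

*Exceptional events.* Say that a centre $z$ is *charged at radius* $r\in\{7\ell,14\ell\}$ if all centres at distance exactly $r$ from $z$ are good and $m$ has non-zero flux out of $B(z,r)$.

This event forces a bad centre in $B(z,r)$, since otherwise $m$ would be conserved throughout that box. Its probability is therefore at most $29^3q$. It depends only on $b$ at distances between $r-3\ell$ and $r+3\ell$ from $z$. So the events for the two radii are independent.

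Outside an event of probability $CK^6q^2$ we may therefore assume:

- no two bad centres in $B(0,12\ell')$ are at distance $7\ell$ or more;
- no centre in $B(0,4\ell')$ is charged at both radii.

If all centres in $B(0,4\ell')$ are good, Lemma 2 finishes the proof. Otherwise choose a bad one, $z$, and set $Q=B(z,7\ell)$ and $\Lambda=B(z,8\ell')$. All sites of $\Lambda$ outside the interior of $Q$ are covered. The fluxes of $m$ at the two radii are equal, so both vanish.

*Filling the bad region.* Let $n$ minimize $H$ among flows on $\Lambda$. Apply (F3) with the boundary $\partial\Lambda$ merged into one site. It gives a certificate $\psi$ that vanishes on $\partial\Lambda$. Since $\nabla\psi$ is orthogonal to $n-b$, we have $\|\nabla\psi\|_2\le\|n-b-\nabla\psi\|_2$. Thus $A\le C$ in Lemma 3, and

$$\operatorname{osc}_{B(z,r)}\psi\le C_2\,r\log K\qquad(7\ell\le r\le2\ell'). \tag{5}$$

Now merge $Q$ into one site as well. Because $m$ has no flux out of $Q$, the difference $n-m$ is conserved on the merged graph. It decomposes there into cycles of bonds with $n>m$. By (F1), (F3) and Lemma 2, a lattice path $\pi$ of such bonds from $x$ to $y$ obeys

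$$\psi(y)-\psi(x)\ge-c_n(-\pi)\ge c_m(\pi)>\lambda'\|y-x\|-h . \tag{6}$$

Consider a cycle of the decomposition and a site $v$ on it. There are four cases.

1. *It meets neither $Q$ nor $\partial\Lambda$.* Its $m$-cost is positive by Lemma 2, and its reverse has non-negative $n$-cost. This contradicts (F1).
2. *It meets both.* Add (6) for the outgoing and the incoming path. This gives $\operatorname{osc}_Q\psi>2\lambda'(8\ell'-7\ell)-2h\ge8\lambda\ell(K-1)$, which contradicts (5) if $C_1$ is large.
3. *It meets only $\partial\Lambda$.* Split it at $v$ and apply (6) twice. This gives $\operatorname{dist}(v,\partial\Lambda)<h/\lambda'\le\ell$.
4. *It meets only $Q$.* The same splitting and (5) give $\operatorname{dist}(v,Q)<\ell+7C_2\lambda^{-1}\ell\log K$.

Put $\rho=\lceil8\ell+7C_2\lambda^{-1}\ell\log K\rceil$, which is at most $2\ell'$ if $C_1$ is large. We have shown that $n=m$ on every bond of $B(0,3\ell')$ not contained in $B(z,\rho)$.

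Take a path in $B(0,3\ell')$ from $x$ to $y$. If it avoids $B(z,\rho)$, Lemma 2 applies. Otherwise, use Lemma 2 before its first and after its last visit to $B(z,\rho)$, and use (F3) and (5) in between. Its $n$-cost exceeds

$$\lambda'(\|y-x\|-2\rho)-2h-C_2\rho\log K\ \ge\ \lambda'\|y-x\|-C_1\lambda^{-1}\ell(\log K)^2 .$$

Cycles have positive $n$-cost by (F3) and (F4). So $n$ is the required stiff flow. ∎

**Proposition 2.** *Assume* (S$_t$). *For all $0<\lambda<t$ and $\varepsilon>0$ there are arbitrarily large $\ell$ with $q(\ell,\lambda,\varepsilon\ell)\le\ell^{-100}$.*

*Proof.* Define

$$K_j=2^jK,\qquad \ell_{j+1}=K_j\ell_j,\qquad \varepsilon_{j+1}=\frac{C_1(\log K_j)^2}{\lambda K_j},\qquad \lambda_{j+1}=\lambda_j-\varepsilon_j,\qquad\lambda_0=t .$$

Choose $\varepsilon_0>0$ small and $K$ large, so that $\sum_j\varepsilon_j\le\min(t-\lambda,\lambda/2)$. Then $\lambda_j\ge\lambda$, and Lemma 4 applies at every step.

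With $q_j=q(\ell_j,\lambda_j,\varepsilon_j\ell_j)$, the numbers $y_j=C_1K^6\,64^{j+1}q_j$ satisfy $y_{j+1}\le y_j^2$. By Proposition 1 we can choose $\ell_0$ so that $y_0\le\frac12$. Then $q_j\le2^{-2^j}$, while $\log\ell_j=O(j^2)$ and $\varepsilon_j\to0$. ∎

## 4. Vortex Loops

We now obtain exponential bounds, uniformly on an interval of disorder strengths.

**Proposition 3.** *Assume* (S$_t$) *and let $0<t'<t$. There is an interval $I$, a neighbourhood of $\sigma$ in $(0,1]$, on which statements (a) and (b) of Theorem 2 hold with $t'$ in place of $t$. Moreover, for any $\sigma',\sigma''\in I$, with probability at least $1-C/L$ the two ground states for the same $a$ differ by a sum of cycles of diameter at most $C\log L$.*

The proof occupies the rest of this section. Fix $\lambda\in(t',t)$ and $0<\varepsilon<\min(\lambda/4,(\lambda-t')/2)$. Take a large $\ell$ from Proposition 2 and put $h=\varepsilon\ell$. Constants that multiply powers of $\ell$ below are numerical. The constants in the final bounds may depend on $\ell$, so we may assume $L\ge100\ell$.

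For a given flow, stiffness consists of finitely many strict inequalities. Hence, for a small enough $I$, with probability at least $1-2\ell^{-100}$ a single flow on $B(0,3\ell)$ is $(\lambda,h)$-stiff for all $\sigma'\in I$. In this section "stiff" has this stronger meaning. Applying the path inequality to single bonds shows that a stiff flow satisfies $|m(e)|\le h+3\le\ell$.

### 4.1 A local reference flow

We construct a flow that is exactly conserved, depends only locally on $a$, and is stiff in most places.

Number the plaquettes $P_1,\dots,P_N$ and choose a corner $x_j$ of $P_j$. Let $a^\circ$ be a second, independent sample. Let $a^j$ equal $a$ on the first $j$ plaquettes and $a^\circ$ on the rest.

Call a site $x$ *regular* if, for every $j=0,\dots,N$, the box $B(x,3\ell)$ carries a stiff flow $m_x^j$ for $a^j$. Only $O(\ell^3)$ different mixtures are visible in that box. So $x$ is irregular with probability at most $C\ell^{-97}$.

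By Markov's inequality, the event $\{\mathbb P(x\text{ irregular}\mid a^\circ)>\ell^{-90}\}$ has probability at most $C\ell^{-7}$. It is independent of the collection of all but $C\ell^3$ of the other such events. The Lovász local lemma [12] states that events of probability at most $p$, each independent of all but $d$ others, can be avoided simultaneously if $ep(d+1)\le1$. We can therefore fix a *deterministic* $a^\circ$ such that

$$\mathbb P(x\text{ irregular})\le\ell^{-90}\quad\text{for every }x .$$

In particular, every box $B(x,3\ell)$ carries a stiff flow for $a^\circ$. By Lemma 1 these agree on their cores and define a deterministic flow $m^\circ$ on the torus.

Let $x$ be regular. The fields $b$ for $a^j$ and $a^{j-1}$ differ only on $\partial P_j$. Apply Lemma 1 with $r=\lceil\ell/4\rceil$. It shows that, in the core $B(x,2\ell)$, the flows $m_x^j$ and $m_x^{j-1}$ agree on every bond with an endpoint at distance at least $\ell/2$ from $x_j$.

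If $x_j$ is regular, let $D_j=m_{x_j}^j-m_{x_j}^{j-1}$ on its core and $D_j=0$ elsewhere. If $x_j$ is irregular, let $D_j=0$. In both cases $D_j$ is a flow supported in $B(x_j,\ell/2)$. Define

$$m=m^\circ+\sum_jD_j .$$

This flow has $w(m)=w(m^\circ)$ and $|m|\le C\ell^4$. Its value on a bond depends only on $a$ within distance $4\ell$.

Call $x$ *safe* if all sites of $B(x,2\ell)$ are regular. Then $D_j=m_x^j-m_x^{j-1}$ on $B(x,\ell)$ for every $j$. For bonds within $\ell/2$ of $x_j$ this is Lemma 1, and for the others both sides vanish. The sum telescopes, so $m=m_x^N$ on $B(x,\ell)$. Thus $m$ is stiff there for the true disorder $a$.

A site is unsafe with probability at most $C\ell^{-87}$. These events are independent for sites at mutual distance at least $11\ell$.

### 4.2 Long loops are expensive

We use a counting argument of greedy lattice animal type [13]. Let $U(x,k)$ be the event that some nearest-neighbour walk of $k\ge1$ steps from $x$ visits at least $\ell^{-11}k$ distinct unsafe sites.

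On this event we can select $s=\lceil\ell^{-11}k/(23\ell)^3\rceil$ of these sites at mutual distance at least $11\ell$. List them in the order visited. Their successive increments, starting from $x$, form a vector in $\mathbb Z^{3s}$ whose coordinates have absolute sum at most $k$. There are at most $2^{3s}\binom{k+3s}{3s}\le(C\ell^{14})^{3s}$ such vectors. Hence, for large $\ell$,

$$\mathbb P\big(U(x,k)\big)\le(C\ell^{42-87})^s\le e^{-s}\le e^{-ck}. \tag{7}$$

Cut a cycle $\gamma$ at scale $\ell$. Suppose it has $k$ pieces, of which $k'$ start at unsafe sites. The starting sites are distinct and lie on a closed walk of at most $3\ell k$ steps. Every piece costs at least $-C\ell^7\ge-\ell^8$. Using stiffness for the pieces that start at safe sites, we get for all $\sigma'\in I$

$$c_m(\gamma)\ge(\lambda-\varepsilon)\ell k-\ell-2\ell^8k' . \tag{8}$$

If $k'=0$, then $c_m(\gamma)>0$ by Lemma 2.

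### 4.3 Global loops

By (7), with probability at least $1-Ce^{-cL}$ no event $U(x,k)$ with $k\ge L$ occurs. A cycle with $w(\gamma)\ne0$ has $\ell k\ge L\|w(\gamma)\|$, and hence $k'<3\ell^{-10}k$. For large $\ell$ and $L$, (8) then gives

$$c_m(\gamma)\ge(\lambda-2\varepsilon)\ell k-\ell\ge t'L\|w(\gamma)\| .$$

For any flow $n$, decompose $n-m$ and apply (F2) to the winding cycles. This yields

$$H(n)\ge H(n^0)+t'L\,\|w(n)-w(m^\circ)\| .$$

Taking $n=n^0$ shows that $w(n^0)=w(m^\circ)$, a deterministic vector. The symmetry $a\mapsto1-a$ reverses $b$, so $w(n^0)$ has a symmetric law. A value taken with probability above $1/2$ must then be zero. This proves (a).

### 4.4 Local loops

Let $W$ be the union of all cycles that have $c_m\le0$ for some $\sigma'\in I$. Such a cycle has $k'\ge1$. By (8) it then satisfies $k\le\ell^8k'$ for large $\ell$.

Suppose the connected component of $x$ in $W$ reaches distance $R$. Choose a shortest chain of such cycles from $x$ to distance $R$, with consecutive cycles sharing a site. By minimality, every site lies on at most two of them.

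Let $k$ now be the total number of pieces in the chain. Then $R\le2\ell k$, and at least $\ell^{-8}k/2$ distinct starting sites are unsafe. A walk from $x$ can visit all starting sites in $12\ell k$ steps, by going around each cut cycle at most twice. Hence $U(x,12\ell k)$ occurs, and (7) gives

$$\mathbb P(\text{the component of }x\text{ in }W\text{ reaches distance }R)\le Ce^{-cR}. \tag{9}$$

Fix $\sigma'\in I$. By (F2) and the minimality of $n^0$, every cycle in a decomposition of $n^0-m$ has $c_m\le0$. So $n^0-m$ is supported on $W$. For $R\le L/4$ the same holds for $\tilde n-m$, where $\tilde n$ minimizes $H$ among flows equal to $m$ outside $B(x,R)$.

The energy is additive over the components of $W$. If the component of $x$ lies in $B(x,R)$, then $n^0$ and $\tilde n$ solve the same minimization problem on it. They agree there by (F4), and hence on all bonds at $x$. Since $\tilde n$ on $B(x,R)$ depends only on $a$ within distance $R+4\ell$ of $x$, (9) proves (b) after adjusting constants.

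Finally, the ground states at $\sigma'$ and $\sigma''$ differ by a flow supported on $W$. By (9), all components of $W$ have diameter at most $C\log L$ with probability at least $1-C/L$. This completes the proof of Proposition 3. ∎

## 5. The Phase Transition

Define

$$\tau(\sigma)=\sup\Big\{t\ge0:\ \limsup_{L\to\infty}\mathbb P_\sigma(\Delta E_L\ge tL)>0\Big\}.$$

**Convergence.** For $t>\tau(\sigma)$, the probability that $\Delta E_L\ge tL$ tends to zero by definition. For $0<t<\tau(\sigma)$, (S$_t$) holds with $\sigma_k=\sigma$. Proposition 3 then shows that $\Delta E_L\ge t'L$ with probability tending to one, for every $t'<t$. So $\Delta E_L/L\to\tau(\sigma)$ in probability, and in mean by boundedness. Parts (a) and (b) of Theorem 2 follow as well.

**Continuity.** If $t'<\tau(\sigma)$, Proposition 3 gives $\tau\ge t'$ near $\sigma$. So $\tau$ is lower semicontinuous.

Conversely, let $\sigma_k\to\sigma$ with $\tau(\sigma_k)>t>0$. Choose $L_k\to\infty$ with $\mathbb P_{\sigma_k}(\Delta E_{L_k}\ge tL_k)\ge\frac12$. This is (S$_t$), so $\tau(\sigma)\ge t$ by Proposition 3. Hence $\tau$ is also upper semicontinuous.

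**The two ends of the interval.** For $\sigma\le1/4$ the ground state is $n^0=0$ and every bond costs at least $\frac12-2\sigma$, as observed in [4]. So $\tau\ge\frac12-2\sigma$ there.

At $\sigma=1$ we use the well-known statistical tilt symmetry [14]. Let $E_0$ and $E_1$ be the minimal energies with winding $0$ and $\mathbf e_1$. Write a straight winding line as $\gamma=L^{-2}\mathbf e_1+\sum_P\alpha_P\partial P$ with real $\alpha_P$. The uniform field is orthogonal to all fields of zero winding. So for $w(n)=0$,

$$H(n+\gamma)=\tfrac12\Big\|n-\sum_P(a_P-\alpha_P)\partial P\Big\|_2^2+\frac1{2L}.$$

The integer parts of $a_P-\alpha_P$ can be absorbed in $n$, and the fractional parts are again independent and uniform. Therefore $\mathbb E[E_1-E_0]=1/(2L)$. Since always $E_1-E_0\ge-H(0)\ge-6L^3$, this is incompatible with Theorem 2(a). Hence $\tau(1)=0$.

**The crossover length.** For $\sigma<\sigma_c$, $\xi(\sigma)$ is finite by convergence in mean. Now fix $L$. By (F4), at $\sigma_c$ all cycles almost surely have positive cost. The ground state is then unchanged for nearby $\sigma$, and (2) with bounded convergence gives
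$$\mathbb E\Delta E_L(\sigma)\to\mathbb E\Delta E_L(\sigma_c)>0\qquad(\sigma\uparrow\sigma_c).$$
Since $\tau(\sigma)\to0$, we have $\xi(\sigma)>L$ for $\sigma$ close to $\sigma_c$. This completes Theorem 1.

**Finite loops.** Let $1/4<\sigma<\sigma_c$. Then $\tau>0$ on $[1/4,\sigma]$, so this compact interval is covered by finitely many of the intervals $I$ from Proposition 3. Start from $n^0=0$ at strength $1/4$ and move to $\sigma$ in finitely many steps, each inside one such interval. With probability at least $1-C/L$, every step adds only cycles of diameter at most $C\log L$. For $\sigma\le1/4$ there is nothing to prove. This gives Theorem 2(c). ∎

## 6. Summary

We proved that the line tension of the strongly screened vortex glass exists at every disorder strength and is continuous. The stiffness exponent is exactly $1$ for all $\sigma<\sigma_c$. The amplitude of this linear law goes to zero as $\sigma\uparrow\sigma_c$, and at $\sigma_c$ itself $\Delta E_L=o(L)$. In this sense the transition is continuous, as the simulations of [4] indicated. There is no intermediate regime that combines positive tension with slowly decaying ground state correlations or with a non-negligible probability of net winding.

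Several parts of the numerical picture remain unproved.

- We determine neither the critical exponents nor the universality class.
- We locate $\sigma_c$ only within $[1/4,1]$, and we do not show that $\tau$ vanishes on all of $[\sigma_c,1]$.
- The small cycles in Theorem 2(c) may touch or partly cancel. So we do not show that a particular loop-tracing rule, such as that of [4], percolates exactly at $\sigma_c$.

A comparable passage from positive tension to a coarse-grained description is known for the surface tension of the Ising ferromagnet [15], where correlation inequalities are available. Comparing two ground states in the same disorder is a standard device, used for monomer–dimer ground states in [16]. Here the convexity of (1) replaces correlation inequalities, and flux conservation supplies the independent shells that rule out isolated sources.
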